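\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\newcommand{\mm}{\mathfrak m}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SG}{\mathfrak S}
\newcommand{\ab}{{\bf a}}
\newcommand{\ub}{{\bf u}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\gfd}{gfd}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{ex}[thm]{\bf Example}

\begin{document}

\title{Koszul cycles and Veronese syzygies in positive characteristic}
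\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Koszul cycles and homology of the $d$-th power of the maximal ideal of a polynomial ring of characteristic $p>0$, uniformly in the number of variables. If $d$ divides $q-1$ for a power $q$ of $p$, it follows from Theorem \ref{nonvan} that row $j$ of the Betti table of the $d$-th Veronese ring is already non-zero in homological position $(q-1)(j-1)+1$. Hence the Ottaviani--Paoletti conjecture fails in every positive characteristic, and the vanishing conjectured by Ein, Erman and Lazarsfeld fails for every $d\geq 2$ prime to $p$. By Theorem \ref{van}, row $j$ cannot begin before position $(p-1)j-O(1)$. For $p\equiv 1 \bmod d$ the two bounds determine, up to a bounded error, the beginning of every row and the regularity of every module of Koszul cycles.
\end{abstract}

\maketitle

\section*{Introduction}

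Let $S=K[x_1,\dots,x_n]$ be a polynomial ring over a field, with maximal homogeneous ideal $\mm$, and fix $d\geq 2$. Write $Z_t$ and $H_t$ for the cycles and the homology in position $t$ of the Koszul complex of $\mm^d$. The modules $H_t$ compute the Betti numbers $\beta_{t,t+j}$ of the Veronese ring $S^{(d)}$. We are interested in bounds that do not depend on $n$, so we set
$$z_t=\sup_n \reg Z_t,\qquad \tau_j=\min\{t : \beta_{t,t+j}(S^{(d)})\neq 0 \mbox{ for some } n\}.$$
Thus $\tau_j$ is the position where row $j$ of the Betti table begins when $n$ is large. Over any field, Green's theorem \cite{G} and its version for cycles by Bruns, Conca and R\"omer \cite{BCR} give
\begin{equation}
\label{eq:1} \tau_j\geq d(j-1)+1,\qquad z_t\leq t(d+1).
\end{equation}
Both bounds are improved by one in \cite{BCR}, for $j\geq 2$ and $t>d$, when the characteristic is $0$ or larger than $d+1$. Conca and Murai \cite{CM} extended the second bound to Borel-fixed ideals. They also proved that $\reg Z_t$ is subadditive in $t$ under a hypothesis on the characteristic.

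The aim behind these works is to find the true values of $\tau_j$. Ottaviani and Paoletti \cite{OP} conjectured that, for $d\geq 3$, the ring $S^{(d)}$ has property $N_{3d-3}$, which amounts to $\tau_2=3d-2$. They worked in characteristic $0$, but the inequality $\tau_2\leq 3d-2$ and the case $n=3$ hold over every field \cite[Thm.4.7]{BCR}. A conjecture of Ein and Lazarsfeld \cite{EL} covers all rows. Ein, Erman and Lazarsfeld \cite[Sect.2]{EEL} state it for all $n$ and $d$ in the setting of an arbitrary field, and in that form it predicts that $\tau_j$ equals
\begin{equation}
\label{eq:2} \sigma_j=\#\{\mbox{monomials of degree $d$ dividing } x_1^{d-1}\cdots x_a^{d-1}x_{a+1}^b\},
\end{equation}
where $jd=a(d-1)+b$ and $0\leq b<d-1$. Note that $\sigma_j\geq \binom jd$.

For $d=2$ there are known exceptions in small characteristic. They come from torsion in the homology of matching complexes: see Bouc \cite{Bo} and Shareshian and Wachs \cite{SW} for characteristic $3$, and Andersen \cite{And} for characteristic $5$. Jonsson \cite{Jo} found further torsion by computer and conjectured a range for $p$-torsion. For $d\geq 3$ we have found no exception in the literature.

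In this paper we show that in characteristic $p>0$ the rows follow a different law, which is linear in $j$ and governed by the arithmetic of $d$ and $p$. If $q>1$ is a power of $p$ and $d$ divides $q-1$, we prove that
\begin{equation}
\label{eq:3} \tau_j\leq (q-1)(j-1)+1 \quad\mbox{ for all } j\geq 1.
\end{equation}
Such a $q$ exists whenever $p$ does not divide $d$. So $\tau_j<\sigma_j$ for all these $d$ and all large $j$. The Ottaviani--Paoletti bound fails when $d+1$ is a power of $p$, and in that case both inequalities in Eq.\eqref{eq:1} are equalities. It also fails when $d\geq 4$ and $2d+1$ is a power of $p$. In the opposite direction we prove, for all $d$ and $p$, that
\begin{equation}
\label{eq:4} \tau_j\geq (p-1)j-c
\end{equation}
with $c$ depending only on $d$ and $p$. Therefore, if $p\equiv 1\bmod d$,
\begin{equation}
\label{eq:5} \tau_j=(p-1)j+O(1),\qquad z_t=\frac{dp}{p-1}\,t+O(1).
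\end{equation}
For $d=2$ this is the slope that appears in Jonsson's conjecture \cite[Conj.1.9]{Jo}.

Our classes need many variables, as they must: for fixed $n$, Park \cite{P} has shown in every characteristic that row $j$ begins in a position of order at least $d^{j-1}$. They do not contradict the conjectures in characteristic $0$, or under the assumption $d\geq n$ made in \cite{EL}.

To prove Eq.\eqref{eq:3} we map the Koszul homology to the Tate cohomology of the additive group of $\F_q$. The cycles that we detect are products of those in \cite[Lemma 3.4]{BCR}. The device of tensoring with a Steinberg module in order to split morphisms comes from the construction of the higher Verlinde categories \cite{BEO,Co}. To prove Eq.\eqref{eq:4} we reduce a minimal counterexample to a representation of a general linear group of bounded rank. We then read off a vanishing line from the Dyer--Lashof generators of the homology of symmetric groups, in the spirit of \cite{GKR}.

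\section{Generalities}

The dimensions of the graded components of $Z_t$ and $H_t$ depend on $K$ only through its characteristic, and so does $\reg Z_t$. From now on $K$ is algebraically closed of characteristic $p>0$. We will use the following results of \cite[Lemma 3.1, Cor.3.7 and Lemma 4.1]{BCR}.

\begin{lem}
\label{green}
\begin{itemize}
\item[(1)] $\beta_{t,t+j}(S^{(d)})=\dim_K (H_t)_{(t+j)d}$.
\item[(2)] $\reg Z_t\leq t(d+1)$, and $(H_t)_N=0$ for $N\geq t(d+1)+d$.
\end{itemize}
\end{lem}

Set $h_t=\sup_n\reg H_t$. Since $H_t$ has finite length, this is the largest degree in which $H_t$ is non-zero for some $n$.

\begin{lem}
\label{zh}
One has $h_t\leq z_t+d-1$ and $z_{t+1}\leq \max\{(t+1)d,\ z_t+1,\ h_t+2\}$. In particular $z_{t+1}\leq z_t+d+1$.
\end{lem}

\begin{proof}
The first inequality holds because $\mm^dH_t=0$. The second follows from the exact sequences $0\to Z_{t+1}\to K_{t+1}\to B_t\to 0$ and $0\to B_t\to Z_t\to H_t\to 0$, where $K_t$ and $B_t$ are the chains and the boundaries. For the last assertion note that $z_t\geq td$.
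\end{proof}

Let $V$ be a set of $N$ variables, which we call \emph{letters}. Denote by $C(V)$ the component of the Koszul complex in the multidegree of their product. The space $C_t(V)$ is spanned by the symbols $[A_1,\dots,A_t]$, alternating in their entries, where the $A_i$ are pairwise disjoint $d$-subsets of $V$. We call such a symbol a \emph{matching} and the $A_i$ its \emph{blocks}. The coefficient, which is the product of the unused letters, is omitted from the notation. The differential is
$$\partial[A_1,\dots,A_t]=\sum_i(-1)^{i-1}[A_1,\dots,\widehat{A_i},\dots,A_t].$$
Up to a shift, $C(V)$ is the chain complex of the $d$-uniform hypergraph matching complex \cite{At}. It carries an action of the symmetric group of $V$, and for disjoint sets there is a product $C(V)\otimes C(V')\to C(V\cup V')$. We write $1_V\in C_0(V)$ for the empty matching. The shift $[t]$ raises homological degrees by $t$.

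We also need some representation theory of $G=\GL_s$ and $G=\SL_2$, for which we refer to Jantzen \cite[II.4 and II.E]{Ja}. All $G$-modules are rational and finite-dimensional. For a dominant weight $\lambda$ let $\nabla(\lambda)$, $\Delta(\lambda)$ and $L(\lambda)$ be the induced, Weyl and simple modules. A \emph{good} filtration has quotients $\nabla(\lambda)$, a \emph{Weyl} filtration has quotients $\Delta(\lambda)$, and a \emph{tilting} module has both. These classes of modules are closed under tensor products and direct summands. Tensor powers of the standard representation are tilting. If $M$ has a Weyl filtration and $M'$ has a good one, then $\Ext^i_G(M,M')=0$ for $i>0$.

The \emph{good filtration dimension} $\gfd M$ is the least $g\geq 0$ such that $\Ext_G^i(\Delta(\lambda),M)=0$ for all $i>g$ and all $\lambda$. It is also the least length of a resolution $0\to M\to M^0\to\cdots\to M^g\to 0$ by modules with good filtrations. The next bound goes back to Friedlander and Parshall \cite{FP}.

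\begin{lem}
\label{gfd}
For a dominant weight $\lambda$ of $\GL_s$ one has
$$\gfd L(\lambda)\leq \delta(\lambda):=\sum_{i<k}\Big(\Big\lceil\frac{\lambda_i-\lambda_k+k-i}{p}\Big\rceil-1\Big).$$
For $\SL_2$ this reads $\gfd L(a)\leq\lfloor a/p\rfloor$.
\end{lem}

\begin{proof}
For any weight $\lambda$, the number $\delta(\lambda)$ is the least value of the height function of \cite[II.6.6]{Ja} on the alcoves whose closure contains $\lambda$. An affine reflection that lowers $\lambda$ lowers the height of each of these alcoves, by loc.\ cit. By the strong linkage principle \cite[II.6.13]{Ja}, every composition factor $L(\mu)$ of $\nabla(\lambda)/L(\lambda)$ therefore has $0\leq\delta(\mu)<\delta(\lambda)$. We conclude by induction on $\delta(\lambda)$.
\end{proof}

\section{Examples}

Here we describe the cycles that violate the conjectured bounds. That they are not boundaries will be proved in Section \ref{sec:nonvan}.

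\begin{ex}
\label{cycles}
Let $m\geq 1$. Divide a set of $md+1$ letters into subsets $R_1,\dots,R_m$ of size $d-1$ and single letters $w_0,\dots,w_m$. Set
$$\chi=\sum_{\pi}\sgn(\pi)\,[R_1\cup\{w_{\pi(1)}\},\dots,R_m\cup\{w_{\pi(m)}\}],$$
where $\pi$ runs over the permutations of $\{0,\dots,m\}$. This is a cycle, since after deleting the $i$-th block the terms cancel in pairs by exchanging $\pi(0)$ and $\pi(i)$. Next, in a set of $2d$ letters choose $d$-subsets $B,B'$ with $|B\setminus B'|=1$, and set $\theta=[B]-[B']$. Taking copies of these cycles on disjoint sets of letters, we get a cycle
$$\zeta_k=\chi_1\cdots\chi_k\,\theta$$
of homological position $mk+1$ and degree $k(md+1)+2d$. We will show that no $\zeta_k$ is a boundary if $md+1$ is a power of $p$.
\end{ex}

\begin{ex}
Let $d=2$. For $p=3$ and $m=1$ the cycle $\zeta_1$ gives $(H_2)_7\neq 0$, as observed in \cite[Rem.3.8]{BCR}. For $p=5$ and $m=2$ the cycle $\zeta_2$ gives $\beta_{5,7}(S^{(2)})\neq 0$, which is Andersen's example.
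\end{ex}

\begin{ex}
Let $d=3$, $p=2$ and $m=1$. The cycle $\zeta_3$ involves $18$ variables and gives $\beta_{4,6}(S^{(3)})\neq 0$. So the cubic Veronese ring fails $N_4$ in characteristic $2$, whereas $N_6$ is predicted. The table compares the bound of Eq.\eqref{eq:3} with the prediction of Eq.\eqref{eq:2} in some further cases.
$$\begin{array}{ccc|cc|cc}
d & p & q & \tau_2\leq & \sigma_2 & \tau_3\leq & \sigma_3\\
\hline\hline
3 & 2 & 4 & 4 & 7 & 7 & 26\\
3 & 7 & 7 & 7 & 7 & 13 & 26\\
4 & 5 & 5 & 5 & 10 & 9 & 31\\
4 & 3 & 9 & 9 & 10 & 17 & 31\\
5 & 11 & 11 & 11 & 13 & 21 & 49\\
5 & 2 & 16 & 16 & 13 & 31 & 49
\end{array}$$
\end{ex}

\section{The vanishing bound}

This section is devoted to the following result.

\begin{thm}
\label{van}
Set $\alpha=\frac{p-1}{pd}$. There is a constant $c$, depending only on $d$ and $p$, such that for every $n$
$$(H_t)_N=0\quad\mbox{ whenever }\quad t<\alpha N-c.$$
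\end{thm}

If $p\leq d+1$ then $\alpha\leq 1/(d+1)$ and the theorem follows from Lemma \ref{green}. So we assume $p>d+1$, and in particular $p$ is odd. Set $s=\lceil (p-1)/d\rceil$, so that
\begin{equation}
\label{eq:s} sd\geq p-1,\qquad (s-1)d\leq p-2.
\end{equation}
Given $c\geq 0$, suppose that the conclusion of the theorem fails. Choose a counterexample $(t,N)$, in any number of variables, with $N$ minimal and then with $t$ minimal. We call this pair \emph{$c$-minimal}. The first step is to reduce to the multilinear component.

\begin{lem}
\label{multi}
If $(t,N)$ is $c$-minimal and $|V|=N$, then $H_t(C(V))\neq 0$.
\end{lem}

\begin{proof}
Let $\cK_N(U)$ be the component of degree $N$ of the Koszul complex of $\Sym^dU$ with coefficients in $\Sym U$. We view $\cK_N$ as a complex of strict polynomial functors. Its lowest non-zero homology is $F=H_t(\cK_N)$. Suppose that the multilinear part of $F$ is zero, and take a simple quotient of $F$. Its multilinear part is zero too, so its highest weight is not $p$-restricted \cite[6.4]{Gr}. By Steinberg's tensor product theorem it has the form $A\otimes B^{(1)}$, where $B^{(1)}$ is the Frobenius twist of a functor of positive degree.

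We thus have a non-zero morphism $\cK_N\to (A\otimes B^{(1)})[t]$ in the derived category. By the adjunction between direct sum and diagonal (see \cite[Sect.1]{FFSS}) it corresponds to a non-zero morphism of complexes of bifunctors
\begin{equation}
\label{eq:bif} \cK_N(U\oplus U')\longrightarrow \big(A(U)\otimes B^{(1)}(U')\big)[t],
\end{equation}
again in the derived category.

Write $\Sym^d(U\oplus U')=\Sym^dU\oplus Y$. Filtering by the exterior degree in $Y$, we see that $\cK_N(U\oplus U')$ is built from the complexes
$$\cK_{N'}(U)\otimes \Sym^aU'\otimes\textstyle\bigwedge^bY\,[b],\qquad N'+a+bd=N.$$
Only those of positive degree in $U'$ matter, and they have $N'<N$. By Koszul duality, $\Sym^aU'$ has a finite resolution whose term in position $a-r$ is the sum of the products $\bigwedge^{a_1}U'\otimes\cdots\otimes\bigwedge^{a_r}U'$ over the compositions of $a$ into $r$ positive parts. We substitute this resolution and consider the resulting pieces.

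If some $a_i$ is $1$, the piece has $U'$ as a tensor factor. It then has no morphisms to any shift of $A(U)\otimes B^{(1)}(U')$. This follows from the same adjunction, since $B^{(1)}(U'\oplus U'')$ has no component of degree $1$ in $U'$. If all $a_i$ are at least $2$, then $a-r\geq a/2$. By the minimality of $N$, the homology of the piece lies in positions at least
$$(\alpha N'-c)+a/2+b\ \geq\ \alpha N-c\ >\ t,$$
because $\alpha<1/d\leq 1/2$. So this piece has no morphism to an object concentrated in position $t$. Hence the morphism in Eq.\eqref{eq:bif} is zero, a contradiction.
\end{proof}

\begin{lem}
\label{rows}
If $(t,N)$ is $c$-minimal and $|V|=N$, then the antisymmetrizer of any $s+1$ letters of $V$ annihilates $H_t(C(V))$.
\end{lem}

\begin{proof}
Let $\varepsilon$ be the antisymmetrizer, and call its $s+1$ letters special. It annihilates every matching in which two special letters lie in the same block or are both unused. Since $d\geq 2$, the permutations of the special letters act freely on the other matchings. So the subcomplex $\varepsilon C(V)$ has a basis indexed by the orbits of these other matchings.

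The orbits with one unused special letter span a subcomplex, which is a direct sum of complexes $C(V')[s]$ with $|V'|=N-sd-1$. The quotient is a direct sum of complexes $C(V'')[s+1]$ with $|V''|=N-(s+1)d$. We have $s\geq\alpha(sd+1)$ by Eq.\eqref{eq:s}, and $1\geq\alpha d$. By the minimality of $N$, all these complexes are exact in positions smaller than $\alpha N-c$. Hence $H_t(\varepsilon C(V))=0$, and $\varepsilon z$ is a boundary for every cycle $z\in C_t(V)$.
\end{proof}

For $\ab\in\N^s$ let $V_\ab=\{(i,k):1\leq i\leq s,\ 1\leq k\leq a_i\}$, and regard $i$ as the colour of the letter $(i,k)$. Let $\SG_\ab=\SG_{a_1}\times\cdots\times\SG_{a_s}$ be the group of colour-preserving permutations. Set $\gamma=2-3/p$.

\begin{lem}
\label{orbits}
There is a constant $c_1$, depending only on $d$ and $p$, such that the hyperhomology $H_j(\SG_\ab,C(V_\ab))$ vanishes for $j<\gamma|\ab|/d-c_1$.
\end{lem}

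\begin{proof}
We first recall the structure of
$$\cA_0=\bigoplus_kH_*(\SG_k,K),\qquad \cA_1=\bigoplus_kH_*(\SG_k,\sgn)[k],$$
where we call $k$ the weight. These are the homology algebras of the free $E_\infty$-spaces on $S^0$ and $S^1$. By \cite[I, Thm.4.1]{CLM} they are free graded-commutative algebras. Each has one generator of weight $1$, of degree $0$ and $1$ respectively. The other generators are obtained from it by repeatedly applying operations $Q^a$ or $\beta Q^a$ to classes of degree smaller than $2a$. Such an operation multiplies the weight by $p$ and adds at least $2a(p-1)-1$ to the degree. So the first operation produces degree at least $2p-3$, and each further one multiplies the degree by at least $p$. It follows that these generators have degree at least $\gamma$ times their weight.

Let $y\in\cA_0$ be the generator of weight $1$. It is a non-zerodivisor, and the part of weight $k$ of $\cA_0/(y)$ lies in degrees $\geq\gamma k$. The part of weight $k$ of $\cA_1$ lies in degrees $\geq\gamma(k-1)$, since the generator of weight $1$ has square zero.

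Let $D(\ab)$ be the tensor product over $K\SG_\ab$ of the bar resolution with $C(V_\ab)$, and let $D=\bigoplus_\ab D(\ab)$. Adding an unused letter of colour $i$ defines commuting chain maps $y_1,\dots,y_s$ on $D$. The map $y_i^d$ is null-homotopic, by multiplication with the block formed by the $d$ new letters. This homotopy commutes with $y_k$ for $k\neq i$. Let $D^i$ be the Koszul complex of $y_1,\dots,y_i$ on $D$. Then $D^i$ is the cone of $y_i$ on $D^{i-1}$, and $y_i^d$ acts as zero on the homology of $D^{i-1}$.

Suppose that $H_j(D^i(\ab))=0$ whenever $j<\gamma|\ab|/d-c'$. Then multiplication by $y_i$ maps onto $H_j(D^{i-1}(\ab))$ in this range. For $j<\gamma|\ab|/d-c'-\gamma$, multiplication by $y_i^d$ is thus both onto and zero, and so $H_j(D^{i-1}(\ab))=0$. It is therefore enough to prove the assertion for $D^s$.

Filter $D$ by the number of blocks. An $\SG_\ab$-orbit of matchings is described by the number $k_\ub$ of blocks of each colour type $\ub\in\N^s$, $|\ub|=d$, and by the colour type $\ab'$ of the unused letters. Its stabilizer is $\prod_\ub(\SG_\ub\wr\SG_{k_\ub})\times\SG_{\ab'}$, acting through the signs of the $\SG_{k_\ub}$. The order of $\SG_\ub$ is prime to $p$. By Shapiro's lemma and the K\"unneth formula, the associated graded complex of $D$ has homology $\cA_1^{\otimes r}\otimes\cA_0^{\otimes s}$, where $r$ is the number of types $\ub$. Here $y_i$ acts as $y$ on the $i$-th copy of $\cA_0$. So the associated graded complex of $D^s$ has homology $\cA_1^{\otimes r}\otimes(\cA_0/(y))^{\otimes s}$. As $|\ab|=d\sum k_\ub+|\ab'|$, its component of multidegree $\ab$ lies in degrees at least
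$$\gamma\sum_\ub(k_\ub-1)+\gamma|\ab'|\ \geq\ \gamma|\ab|/d-\gamma r.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{van}]
Take $c=c_1+s^3$ and suppose that $(t,N)$ is $c$-minimal. Let $|V|=N$, and let $P\to C(V)$ be a resolution by finitely generated free $K\SG_N$-modules. Let $E=K^s$, $G=\GL(E)$ and $T=E^{\otimes N}$, and consider the complex of tilting modules $M=P\otimes_{K\SG_N}T$.

By \cite[Sect.4]{DP}, the ring $\End_G(T)$ is the quotient of $K\SG_N$ by the ideal generated by the antisymmetrizers of $s+1$ letters. The complex $P$ is exact in positions smaller than $t$. So Lemmas \ref{multi} and \ref{rows} give
$$H_t(\Hom_G(T,M))=H_t(C(V))\otimes_{K\SG_N}\End_G(T)=H_t(C(V))\neq 0.$$

Every dominant polynomial weight $\lambda$ of degree $N$ satisfies $\sum_{i<k}(\lambda_i-\lambda_k)\leq(s-1)N$. By Lemma \ref{gfd}, the functor $\Ext^i_G(T,-)$ therefore vanishes on polynomial modules of degree $N$ when $i>(s-1)N/p+s^3$. It vanishes on the terms of $M$ for all $i>0$. Hence there is a convergent spectral sequence
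$$\Ext^i_G(T,H_j(M))\Longrightarrow H_{j-i}(\Hom_G(T,M)).$$
As an $\SG_N$-module, $T$ is the sum of the permutation modules induced from the groups $\SG_\ab$ with $|\ab|=N$. So $H_j(M)=\bigoplus_\ab H_j(\SG_\ab,C(V_\ab))$. By Lemma \ref{orbits} and Eq.\eqref{eq:s},
$$t\ \geq\ \frac{\gamma N}{d}-c_1-\frac{(s-1)N}{p}-s^3\ =\ \frac{2p-3-(s-1)d}{pd}\,N-c\ \geq\ \alpha N-c.$$
This contradicts the choice of $(t,N)$.
\end{proof}

For the Betti table and for the cycles we obtain the following bounds.

\begin{cor}
\label{corvan}
There is a constant $c$, depending only on $d$ and $p$, such that for all $j$ and $t$
$$\tau_j\geq(p-1)j-c,\qquad z_t\leq\frac{dp}{p-1}\,t+c.$$
\end{cor}

\begin{proof}
For the first bound apply Theorem \ref{van} with $N=(t+j)d$. The theorem also gives $h_t\leq t/\alpha+O(1)$. Since $1/\alpha\geq d$, the second bound follows from Lemma \ref{zh} by induction on $t$.
\end{proof}

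\section{Degrees dividing $q-1$}
\label{sec:nonvan}

We now prove Eq.\eqref{eq:3}. Throughout the section $q=p^e=md+1$ with $m\geq 1$, and $q'=q/p$. Let $G=\SL_2$, and let $E$ be its standard representation, with basis $\xi,\eta$. We identify $\nabla(a)$ with $\Sym^aE$, and $\Delta(a)$ with the space of symmetric tensors in $E^{\otimes a}$. Let
$$X=\nabla(q'-1)$$
be the Steinberg module, which is simple and self-dual, and set $g(M)=\gfd(X\otimes M)$. Since $X$ is a summand of $X\otimes X\otimes X$, we have
\begin{equation}
\label{eq:g} g(M\otimes M')\leq g(M)\quad\mbox{ if } g(M')=0.
\end{equation}
We say that a morphism $f$ is \emph{$X$-split} if $X\otimes f$ has a left inverse. Compositions and tensor products of $X$-split morphisms are $X$-split.

\begin{lem}
\label{weights}
If all weights of $M$ are at most $w$, then $g(M)\leq\lfloor w/q\rfloor$. Every injective map between $G$-modules whose weights are smaller than $q$ is $X$-split.
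\end{lem}

\begin{proof}
We may assume that $M=L(a)$. Write $a=a_0+q'a_1$ with $0\leq a_0<q'$. By Steinberg's theorem, $X\otimes L(a)$ is the value at $L(a_1)$ of the exact functor $Y\mapsto L(a_0)\otimes X\otimes Y^{(e-1)}$. By \cite[II.3.19]{Ja}, this functor sends $\nabla(b)$ to $L(a_0)\otimes\nabla(q'-1+q'b)$. The latter module has a good filtration, because it is the space of sections of a homogeneous bundle on $\mathbb P^1$ filtered by line bundles of degree at least $q'-1-a_0\geq 0$. So the functor does not increase $\gfd$, and Lemma \ref{gfd} gives $g(L(a))\leq\lfloor a_1/p\rfloor=\lfloor a/q\rfloor$.

If the weights of $M$ are smaller than $q$, then $g(M)=g(M^*)=0$, so $X\otimes M$ is tilting. The second assertion follows, as extensions of tilting modules split.
\end{proof}

\begin{lem}
\label{wedge}
If all weights of $M$ are smaller than $q/2$, then the antisymmetrization map $\bigwedge^kM\to M^{\otimes k}$ is $X$-split for every $k$.
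\end{lem}

\begin{proof}
Consider the exact complex of divided and exterior powers
$$0\to D^kM\to\cdots\to D^2M\otimes\textstyle\bigwedge^{k-2}M\to M\otimes\bigwedge^{k-1}M\to\bigwedge^kM\to 0,$$
and let $Y_k$ be the kernel of the last non-zero map. We show by induction on $k$ that $g(Y_k)=g(\bigwedge^kM)=0$. For $i\geq 2$ the weights of $D^iM$ are smaller than $iq/2\leq(i-1)q$. By Lemma \ref{weights} and Eq.\eqref{eq:g} we get $g(D^iM\otimes\bigwedge^{k-i}M)\leq i-2$. This module is the term in position $i-2$ of a resolution of $Y_k$, so $g(Y_k)=0$. Since $g(M\otimes\bigwedge^{k-1}M)=0$, also $g(\bigwedge^kM)=0$.

The same argument applies to $M^*$, so $X\otimes\bigwedge^kM$ has a Weyl filtration. Therefore $\Ext^1_G(X\otimes\bigwedge^kM,X\otimes Y_k)=0$, and $M\otimes\bigwedge^{k-1}M\to\bigwedge^kM$ has a section after tensoring with $X$. By induction, so does $M^{\otimes k}\to\bigwedge^kM$. We conclude by applying this to $M^*$ and dualizing.
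\end{proof}

Next we construct an invariant of Koszul homology classes. Let $\Gamma\subset G$ be the additive group of $\F_q$, where $a$ fixes $\xi$ and sends $\eta$ to $v_a=\eta+a\xi$. We denote the basis elements of the group algebra $K\Gamma$ by $[a]$. The sum $\sum_{a\in\F_q}a^i$ is $0$ for $0\leq i<q-1$ and $-1$ for $i=q-1$. Hence
\begin{equation}
\label{eq:norm} \sum_{a\in\F_q}v_a^{\otimes(q-1)}=-\xi^{\otimes(q-1)}.
\end{equation}
Let $\cT$ be the bounded derived category of finite-dimensional $K\Gamma$-modules modulo the perfect complexes. It inherits the tensor product over $K$. A map of modules is zero in $\cT$ if and only if it factors through a projective module \cite[Thm.2.1]{Ri}. We use the term $X$-split for morphisms of $\cT$ as well, and we call a morphism $f$ of $\cT$ \emph{visible} if $X\otimes f\neq 0$. Note that if $f$ is $X$-split and $f'$ is a visible morphism with source $K[t]$, then $f\otimes f'$ is visible, provided the source of $f$ is also a shift of $K$.

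For a set of letters $V$ put $E_V=\bigotimes_{x\in V}E^{\otimes m}$. For $v\in E$ write $v^V\in E_V$ for the tensor with all entries equal to $v$. Define a complex $\widetilde C(V)$ of $K\Gamma$-modules as follows. Its term in position $t$ is spanned by the elements
$$[(A_1,a_1),\dots,(A_t,a_t)]\otimes u,\qquad a_i\in\F_q,\quad u\in E_{V\setminus\bigcup A_i},$$
alternating in the pairs $(A_i,a_i)$, where the $A_i$ are disjoint $d$-subsets of $V$. The differential deletes the $i$-th pair, with sign $(-1)^{i-1}$, and tensors $u$ with $v_{a_i}^{A_i}$. The group $\Gamma$ translates all the $a_i$ and acts on $u$. The terms in positive positions are free, so the inclusion $E_V=\widetilde C_0(V)\to\widetilde C(V)$ is an isomorphism in $\cT$.

Since $md=q-1$, Eq.\eqref{eq:norm} shows that
$$\iota[A_1,\dots,A_t]=(-1)^t\sum_{a_1,\dots,a_t\in\F_q}[(A_1,a_1),\dots,(A_t,a_t)]\otimes\xi^{V\setminus\bigcup A_i}$$
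defines a chain map from $C(V)$ to the $\Gamma$-invariants of $\widetilde C(V)$. A cycle $z\in C_t(V)$ thus gives a chain map $K[t]\to\widetilde C(V)$, which is null-homotopic if $z$ is a boundary. We obtain a linear map
$$\kappa:H_t(C(V))\longrightarrow\Hom_\cT(K[t],E_V)$$
that is compatible with permutations of $V$. For disjoint sets, concatenation gives a chain map $\widetilde C(V)\otimes\widetilde C(V')\to\widetilde C(V\cup V')$. It is compatible with $\iota$ and is the identity in position $0$. Hence
\begin{equation}
\label{eq:mult} \kappa(zz')=\pm\,\kappa(z)\otimes\kappa(z').
\end{equation}

We will also use the following exact sequences. Write $v_a^{\otimes b}=\sum_{i=0}^ba^ie_i$, so that $e_0,\dots,e_b=\xi^{\otimes b}$ is a basis of $\Delta(b)$. Identify a function $f$ on $\F_q$ with $\sum_af(a)[a]\in K\Gamma$, and let $W_k\subset K\Gamma$ be the space of polynomial functions of degree at most $k$. For $k<q$ the $K\Gamma$-module $W_k$ is isomorphic to $\nabla(k)$. For $0\leq b\leq q-2$ the map $[a]\mapsto v_a^{\otimes b}$ gives an exact sequence
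\begin{equation}
\label{eq:seq} 0\to W_{q-2-b}\to K\Gamma\to\Delta(b)\to 0.
\end{equation}
Indeed, the map is onto by Vandermonde's determinant, it kills $W_{q-2-b}$ by the values of the power sums, and the dimensions add up.

\begin{lem}
\label{chi}
For the cycle $\chi$ of Example \ref{cycles}, the morphism $\kappa(\chi)$ is $X$-split.
\end{lem}

\begin{proof}
Let $V$ be the set of letters of $\chi$. Set $b=m(d-1)=q-1-m$ and $W=W_{m-1}$. Let $J$ be the complex $K\Gamma\to K$, $[a]\mapsto 1$, in positions $1$ and $0$. The inclusion $K\to J$ is an isomorphism in $\cT$. Consider the chain map
$$\omega:W[1]\to J\otimes\Delta(b),\qquad f\mapsto\sum_af(a)\,[a]\otimes v_a^{\otimes b}.$$
It factors through the two-term complex $K\Gamma\to\Delta(b)$. The first factor is a quasi-isomorphism by Eq.\eqref{eq:seq}. The second is the identity in position $0$, and the terms in position $1$ are free. So $\omega$ is an isomorphism in $\cT$.

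Let $C'\subset\widetilde C(V)$ be the subcomplex in which all blocks have the form $R_i\cup\{w_k\}$. It contains $E_V$ and $\iota(\chi)$. We define a chain map $\psi:C'\to J^{\otimes m}\otimes E_V$ as follows. Order the blocks of a symbol by increasing $i$. For each pair $(A,a)$ with $A\supset R_i$, put $[a]$ in the $i$-th copy of $J$ and tensor $u$ with $v_a^A$. Put $1$ in the remaining copies of $J$. The map $\psi$ is the identity of $E_V$ in position $0$, so we may compute $\kappa(\chi)$ from
$$\psi\iota(\chi)=\pm\sum_{a_1,\dots,a_m}\ \bigotimes_{i=1}^m\big([a_i]\otimes v_{a_i}^{\otimes b}\big)\otimes\big(\xi^{\otimes m}\wedge v_{a_1}^{\otimes m}\wedge\cdots\wedge v_{a_m}^{\otimes m}\big).$$
Here the wedge denotes antisymmetrization in $\Delta(m)^{\otimes(m+1)}$, placed at the letters $w_0,\dots,w_m$. It equals $\pm\prod_{i<k}(a_k-a_i)\,\rho$, where $\rho=e_0\wedge\cdots\wedge e_m$. As a function of $a_1,\dots,a_m$, the product $\prod_{i<k}(a_k-a_i)$ is the antisymmetrization $\rho'\in W^{\otimes m}$ of $1\otimes a\otimes\cdots\otimes a^{m-1}$. Therefore $\psi\iota(\chi)=\pm\,\omega^{\otimes m}(\rho')\otimes\rho$, and up to sign $\kappa(\chi)$ is the composition
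$$K[m]\xrightarrow{\ \rho'\otimes\rho\ }W^{\otimes m}[m]\otimes\Delta(m)^{\otimes(m+1)}\ \cong\ \Delta(b)^{\otimes m}\otimes\Delta(m)^{\otimes(m+1)}\ \subset\ E_V.$$

The elements $\rho'$ and $\rho$ span the top exterior powers of $W\cong\nabla(m-1)$ and $\Delta(m)$. Since $d\geq 2$ we have $m<q/2$, so the first map is $X$-split by Lemma \ref{wedge}. The last map is a tensor product of copies of the inclusions $\Delta(b)\subset E^{\otimes b}$ and $\Delta(m)\subset E^{\otimes m}$. These are $X$-split by Lemma \ref{weights}.
\end{proof}

\begin{lem}
\label{base}
The morphism $\xi^{\otimes(q-2)}:K\to E^{\otimes(q-2)}$ is visible.
\end{lem}

\begin{proof}
Suppose it is not. The inclusion $\Delta(q-2)\subset E^{\otimes(q-2)}$ is $X$-split by Lemma \ref{weights}. So the map $X\to X\otimes\Delta(q-2)$ given by $e_{q-2}$ factors through a projective module, and hence lifts to $X\otimes K\Gamma$ along Eq.\eqref{eq:seq}. The preimage of $Ke_{q-2}$ in $K\Gamma$ is $W_1\cong E$. Thus the sequence $0\to X\to X\otimes E\to X\to 0$ splits over $\Gamma$.

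Consider $\nu=\sum_aa^{q-1-q'}[a]\in K\Gamma$. The element $a\in\Gamma$ acts on $X$ by a matrix whose entries are polynomials in $a$ of degree less than $q'$, so $\nu X=0$. But $\nu$ sends $\eta^{q'-1}\otimes\eta\in X\otimes E$ to $-\xi^{q'-1}\otimes\xi\neq 0$. Hence $X\otimes E$ is not isomorphic to $X\oplus X$, a contradiction.
\end{proof}

\begin{lem}
\label{theta}
For the cycle $\theta$ of Example \ref{cycles}, the morphism $\kappa(\theta)$ is visible.
\end{lem}

\begin{proof}
First let $m=1$, so that $d=q-1$. Then $\theta=\pm\chi\cdot 1_{V'}$ with $|V'|=q-2$, and $\kappa(1_{V'})=\xi^{\otimes(q-2)}$. The claim follows from Eq.\eqref{eq:mult} and Lemmas \ref{chi} and \ref{base}.

In general, let $V$ be the set of the $2d$ letters of $\theta$, and let $\Omega=V\times\{1,\dots,m\}$. Then $|\Omega|=2(q-1)$. Let $\kappa_1$ be the map constructed on $\Omega$ with $(q-1,1)$ in place of $(d,m)$. Replacing each block $B$ by $B\times\{1,\dots,m\}$ embeds $\widetilde C(V)$ in the corresponding complex on $\Omega$, compatibly with $\iota$. So $\kappa(\theta)=\kappa_1([A]-[A'])$ for two $(q-1)$-subsets of $\Omega$ with $|A\setminus A'|=m$.

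Suppose that this morphism is not visible. By symmetry, the same is true for every pair of $(q-1)$-subsets at distance $m$, where the distance is $|A\setminus A'|$. Now take a pair $A=R\cup\{x\}$, $A'=R\cup\{x'\}$ at distance $1$. Let $A''$ consist of $x$, $x'$, of $q-2-m$ elements of $R$, and of $m-1$ elements outside $A\cup A'$. This is possible because $1\leq m\leq q-2$. Both $A$ and $A'$ are at distance $m$ from $A''$. Hence
$$\kappa_1([A]-[A'])=\kappa_1([A]-[A''])-\kappa_1([A']-[A''])$$
is not visible. This contradicts the case $m=1$.
\end{proof}

\begin{thm}
\label{nonvan}
Let $q=md+1$ be a power of the characteristic of $K$, and let $k\geq 0$. Then the cycle $\zeta_k$ of Example \ref{cycles} is not a boundary. In particular
$$(H_{mk+1})_{kq+2d}\neq 0\quad\mbox{ for all } n\geq kq+2d.$$
\end{thm}

\begin{proof}
By Eq.\eqref{eq:mult} we have $\kappa(\zeta_k)=\pm\,\kappa(\chi_1)\otimes\cdots\otimes\kappa(\chi_k)\otimes\kappa(\theta)$. The first $k$ factors are $X$-split by Lemma \ref{chi}, and the last one is visible by Lemma \ref{theta}. So $\kappa(\zeta_k)$ is visible, and in particular it is not zero.
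\end{proof}

We now draw the consequences announced in the introduction.

\begin{cor}
\label{corrows}
Let $q>1$ be a power of $p$ such that $d$ divides $q-1$. Let $j\geq 1$ and $t=(q-1)(j-1)+1$. Then $\beta_{t,t+j}(S^{(d)})\neq 0$ for all $n\geq(t+j)d$. In particular:
\begin{itemize}
\item[(1)] If $p$ does not divide $d$, then $\tau_j<\sigma_j$ for all large $j$.
\item[(2)] If $d+1$ is a power of $p$, then $\tau_j=d(j-1)+1$ for all $j\geq 1$. For $n\geq d(d+3)$ the ring $S^{(d)}$ satisfies $N_d$ but not $N_{d+1}$.
\item[(3)] If $2d+1$ is a power of $p$, then $S^{(d)}$ does not satisfy $N_{2d+1}$ for $n\geq d(2d+3)$.
\end{itemize}
\end{cor}

\begin{proof}
Apply Theorem \ref{nonvan} with $k=(j-1)d$. Then $mk+1=t$ and $kq+2d=(t+j)d$, so the first assertion follows from Lemma \ref{green}. For (1), note that a suitable $q$ exists and that $\sigma_j\geq\binom jd$ grows faster than linearly. For (2) take $q=d+1$ and use Eq.\eqref{eq:1}. For (3) take $q=2d+1$ and $j=2$.
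\end{proof}

\begin{cor}
\label{corcycles}
Let $q>1$ be a power of $p$ such that $d$ divides $q-1$. There is a constant $c$ such that for all $t\geq 1$
$$\frac{dq}{q-1}\,t-c\ \leq\ z_t\ \leq\ \frac{dp}{p-1}\,t+c.$$
If $q=d+1$, then $z_t=t(d+1)$ for all $t$. If $p\equiv 1\bmod d$, then Eq.\eqref{eq:5} holds.
\end{cor}

\begin{proof}
The upper bound is Corollary \ref{corvan}. Theorem \ref{nonvan} and Lemma \ref{zh} give $z_{mk+1}\geq kq+d+1$. Since $q/m=dq/(q-1)$, this is the lower bound for $t\equiv 1\bmod m$. It extends to all $t$ because $z_t\geq z_{t+1}-d-1$. For $m=1$ it reads $z_t\geq t(d+1)$, and equality follows from Eq.\eqref{eq:1}. For the last assertion take $q=p$ here and in Corollary \ref{corrows}, and use Corollary \ref{corvan}.
\end{proof}

\begin{rem}
Our bounds determine the growth of $\tau_j$ and $z_t$ when $p\equiv 1\bmod d$ and when $d+1$ is a power of $p$. In the other cases a gap remains. It is natural to ask whether $\tau_j/j$ always tends to $q-1$ for the least admissible $q$, and whether it tends to infinity when $p$ divides $d$.
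\end{rem}

\end{document}
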